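# Incentivizing Information Acquisition under an Arbitrary Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal with a hard budget pays an agent to measure an unknown state. The agent privately chooses the precision of his signal and then makes a report. Wu (2024) determines when cutoff transfers are optimal under an improper uniform prior. I allow any prior and asymmetric noise. The role of the cutoff is then played by an interval transfer: the report selects an interval, and the agent wins the budget if the state falls in it. Interval transfers are optimal for every prior and every cost function under a convexity condition that covers Gaussian, logistic, Gumbel, and Laplace noise. With binary effort, they are optimal for every prior if the noise is log-concave and, under a tail condition, only if it is. With three levels of precision, log-concavity no longer suffices.

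## 1 Introduction

A forecaster rarely starts from complete ignorance. Rainfall is skewed, market shares are bounded, and demand for a new product may be bimodal. How should a principal with a fixed budget reward a forecast when both parties hold such a prior and she cannot see how carefully the forecaster works?

Wu (2024) answers this question for an improper uniform prior and a symmetric, single-peaked, continuously differentiable noise density $\phi$. A *cutoff transfer* pays the budget when the report is within a fixed distance of the state. Wu's main theorem says that cutoff transfers are optimal for all cost functions if and only if $\max\{\eta,1\}$ is nondecreasing on $(0,\infty)$, where $\eta(x)=-x\phi'(x)/\phi(x)$. The argument depends on translation invariance. It extends to a Gaussian prior with Gaussian noise, and other priors are left open.

I remove the assumptions on the prior and the symmetry of the noise. The prize region must now be allowed to vary with the report, so I study *interval transfers*, which pay the budget on an interval whose endpoints rise with the report. There are four main results.

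Theorem 1 shows that an interval transfer is optimal **for every prior and every cost function** when $\eta$ and $\phi''/\phi$ are convex functions of the score $-\phi'/\phi$. Under this condition, the likelihood of any agent who shirks or lies is convex in the score, relative to that of an obedient agent. Concentrating the payment on a suitable interval therefore hurts all deviations at once.

Theorem 2 treats binary effort, where one precision is free and a higher one is costly. Here **log-concavity alone** suffices, for every prior.

Theorem 3 is the converse: among densities with regular tails, log-concavity is **necessary**. Student noise, for example, satisfies Wu's condition but fails this one. A stronger condition on the noise is thus unavoidable once the prior is arbitrary.

These results suggest that log-concavity might be the exact condition for all costs. Theorem 4 **disproves** this with three levels of precision. I do not determine the exact condition for all costs. I do show that the condition in Theorem 1 is exact for a stronger, signal-by-signal form of optimality (Proposition 1).

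### 1.1 Related Literature

The model and the question are those of Wu (2024). Li, Hartline, Shan, and Wu (2022) optimize bounded scoring rules for an agent who either buys one signal or keeps the prior. Chen and Yu (2021) and Liu and Saona (2026) study versions with an uncertain information structure and with risk aversion. In Theorem 2 the shirking agent also has a signal, so the principal must deter a continuum of joint deviations in effort and reporting. Saig, Talgam-Cohen, and Rosenfeld (2023) relate minimum-budget contracts to hypothesis tests in a model without reports.

Several tools come from statistics. Replacing a test by an interval with the same two moments is the classical argument for two-sided tests (Karlin 1957; Lehmann 1959). I use it with the roles of state and signal exchanged. Convexity of $\phi''/\phi$ in the score is a local form of total positivity of order three (Karlin 1968). Bounding incentives by letting one agent imitate another is the easy direction of Le Cam's (1964) randomization criterion; see also Torgersen (1991). Section 5 adapts the idea behind the complete class theorems of Birnbaum (1955) and Matthes and Truax (1967).

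## 2 The Model

The state $\theta\in\mathbb R$ has an arbitrary proper prior with quantile function $Q$. I write $\theta=Q(q)$, where the *rank* $q$ is uniform on $(0,1)$. At an atom of the prior, the rank is set by a public lottery held after the report. This only represents fractional payments.

The agent chooses a precision $\lambda\ge0$ and observes
$$s=\lambda\theta+\varepsilon ,$$
where $\varepsilon$ has a bounded density $\phi$ and distribution function $\Phi$. For $\lambda>0$, $s/\lambda$ is the signal in Wu (2024). The cost $c(\lambda)\in[0,\infty]$ is lower semicontinuous, and $\{c\le1\}$ is nonempty and compact.

The principal commits to a Borel transfer $t(q,a)\in[0,1]$, measured in utils, where $a\in\mathbb R$ is the report. Define
$$U(\lambda,s;t)=\sup_a\int_0^1t(q,a)\,\phi(s-\lambda Q(q))\,dq,\qquad E(\lambda;t)=\int U(\lambda,s;t)\,ds .$$
The supremum can be taken over countably many reports, because $L^1(0,1)$ is separable. Let $\hat E(\lambda;t)$ be the expected transfer when the agent reports $a=s$. The transfer is *truthful at* $\lambda$ if $\hat E(\lambda;t)=E(\lambda;t)$.

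A transfer *induces* $\lambda$ if $\lambda$ maximizes $E(\cdot;t)-c(\cdot)$ and the maximum is nonnegative. Let $\lambda^*$ be the supremum of the precisions that can be induced. A transfer is *optimal* if it induces $\lambda^*$ and is truthful at $\lambda^*$.

**Definition 1.** An *interval transfer* is $t(q,a)=\mathbf 1\{L(a)\le q\le R(a)\}$, where $L\le R$ are nondecreasing functions from $\mathbb R$ to $[0,1]$.

## 3 Preliminary Analysis

Let $\psi=-\phi'/\phi$ be the *score*, so that $\eta(x)=x\psi(x)$. Call $\phi$ *regular* if it is positive and $C^3$ with $\psi'>0$.

**Definition 2.** A regular density satisfies *score convexity* if $\eta$ and $\phi''/\phi$ are convex functions of $\psi$.

Define $h>0$ on the range of $\psi$ by $\psi'=h(\psi)$. This range is an interval containing $0$. We have $\phi''/\phi=\psi^2-h(\psi)$ and $d^2\eta/d\psi^2=(2h-\psi h')/h^2$. Hence score convexity says that
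$$h(p)-p^2\text{ is concave},\qquad h(\lambda p)\ge\lambda^2h(p)\ \text{ for all }\lambda\in[0,1].\tag{1}$$
Both parts hold when $h$ is concave. Examples are the Gaussian ($h=1$), the logistic ($h=(1-p^2)/2$), the Gumbel ($h=1-p$), and $\phi\propto\cosh^{-\alpha}(x/\alpha)$ (with $h=(1-p^2)/\alpha$). The last family converges in $L^1$ to the Laplace density as $\alpha\to0$.

**Lemma 1.** *A regular density satisfies score convexity if and only if $\rho(x)=\phi(\lambda x+b)/\phi(x)$ is a convex function of $\psi(x)$ for all $\lambda\in[0,1]$ and $b\in\mathbb R$.*

The next lemma lets me pass to limits.

**Lemma 2.** *(a) If $\phi_n\to\phi$ in $L^1$ and $\lambda_nQ_n\to\lambda Q$ almost everywhere, then the corresponding values of $E$ and $\hat E$ converge, uniformly in $t$.*

*(b) Every sequence of interval transfers has a subsequence $t_n$ and an interval transfer $t$ such that $\hat E(\lambda;t_n)\to\hat E(\lambda;t)$ and $E(\lambda;t)\le\liminf E(\lambda;t_n)$ for every $\lambda$.*

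## 4 Characterization of the Optimal Transfer

### 4.1 Interval Transfers Are Optimal

**Theorem 1.** *Suppose $\phi$ satisfies score convexity or is an $L^1$ limit of densities that do. Then, for every prior and every cost function, some interval transfer is optimal.*

The theorem follows from a comparison that holds at every signal and does not involve the cost.

**Proposition 1.** *For a regular density, the following are equivalent.*

1. *For every prior, every transfer $t$, and every $\lambda>0$, there is an interval transfer $t'$ such that, for all $s$ and all $\mu\le\lambda$,*
$$\int_0^1t'(q,s)\,\phi(s-\lambda Q(q))\,dq=U(\lambda,s;t),\qquad U(\mu,s;t')\le U(\mu,s;t).$$
2. *The density satisfies score convexity.*

To build $t'$, take the payment schedule chosen after signal $s$. Replace it by an interval that has the same expected payment and the same covariance with the score. By Lemma 1, this weakly lowers the value of the schedule to every agent with weakly lower precision, whatever signal he saw.

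### 4.2 Optimization under Binary Effort

A *binary-effort cost* has $c(\lambda_L)=0$ and $c(\lambda_H)=\bar c>0$ for some $0\le\lambda_L<\lambda_H$, and is infinite elsewhere. A transfer induces $\lambda_H$ exactly when its *incentive* $E(\lambda_H;t)-E(\lambda_L;t)$ is at least $\bar c$.

**Theorem 2.** *Suppose $\phi$ is log-concave. For every prior and all $\lambda_L<\lambda_H$, the incentive is maximized by an interval transfer that is truthful at $\lambda_H$. Consequently, for every binary-effort cost, some interval transfer is optimal.*

The proof is constructive when the primitives are smooth. Rescale the state so that $\lambda_H=1$ and $\lambda_L=\lambda$, and let $f$ be the prior density. The prize interval $[l(s),r(s)]$ and an auxiliary function $b(s)$ solve
$$\phi(s-\theta)=b'(s)\,\phi(b(s)-\lambda\theta)\quad\text{at }\theta=l(s)\text{ and }\theta=r(s),$$
$$l'f(l)\,\phi(s-l)=r'f(r)\,\phi(s-r).$$
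Here $b(s)$ is the signal at which a shirking agent reports $s$. The first line says that the endpoints are equally likely under working and shirking. The second is the condition for truthful reporting. For constant $f$ and symmetric $\phi$, the system is solved by $b(s)=\lambda s$ and a cutoff $d$ with $\phi(d)=\lambda\phi(\lambda d)$.

### 4.3 The Necessity of Log-Concavity

Say that $\phi$ has *regular tails* if it is positive and $C^1$, $x\psi(x)>0$ for $x\ne0$, and one of the following holds:

- $\psi(x)\to0$ as $|x|\to\infty$, as for Student noise;
- $|\psi(x)|\to\infty$ as $|x|\to\infty$ and $\psi$ is nondecreasing on both tails, as for finite mixtures of centered Gaussians.

**Theorem 3.** *If $\phi$ has regular tails, the following are equivalent.*

1. *For every prior and every binary-effort cost, some interval transfer is optimal.*
2. *The same holds for every prior with at most three support points.*
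3. *The density $\phi$ is log-concave.*

I have not proved necessity for other tails, such as exponential ones.

### 4.4 Three Levels of Precision

**Theorem 4.** *There are a log-concave density, a four-point prior, and a cost that is finite and increasing on $\{1/4,1/2,1\}$ and infinite elsewhere, such that no interval transfer is optimal.*

In the example, two downward deviations bind together. The least precise agent sees a sharp bend in the noise density that the other two do not see at the same report. The principal exploits this by lowering the payment at a state inside the prize interval. The density is asymmetric. The gap is strict, so by Lemma 2(a) it persists for nearby regular densities.

## 5 Extension: The Multi-Dimensional Case

Let the state and the signal lie in $\mathbb R^n$. Under a *menu of convex sets*, the agent picks a set and is paid $1$ if it contains the state.

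**Proposition 2.** *Let the prior be absolutely continuous and the noise standard Gaussian. For every transfer and every $\lambda>0$, some menu of convex sets leaves $U(\lambda,\cdot)$ unchanged and weakly lowers $U(\mu,\cdot)$ for all $\mu\le\lambda$.*

For every cost function, such menus therefore induce at least as much precision as any transfer.

## A Omitted Proofs of Sections 3 and 4.1

### Proof of Lemma 1

Put $p=\psi(x)$ and $p_1=\psi(\lambda x+b)$. Then $d\rho/dp=\rho\,(p-\lambda p_1)/h(p)$, and
$$\frac{d^2\rho}{dp^2}=\frac{\rho}{h(p)^2}\Big[h(p)+h'(p)(\lambda p_1-p)+(\lambda p_1-p)^2-\lambda^2h(p_1)\Big].$$
Concavity of $h(p)-p^2$ is equivalent to
$$h(p')\le h(p)+h'(p)(p'-p)+(p'-p)^2\quad\text{for all }p,p'.$$
Under (1), the bracket is therefore at least $h(\lambda p_1)-\lambda^2h(p_1)\ge0$.

Conversely, $p$ and $p_1$ can be chosen independently by varying $x$ and $b$. Taking $\lambda=1$ gives the first part of (1). Taking $p=\lambda p_1$ gives the second. ∎

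### Proof of Lemma 2

(a) Both differences are at most
$$\int_0^1\|\phi_n(\cdot-\lambda_nQ_n(q))-\phi(\cdot-\lambda Q(q))\|_1\,dq,$$
which tends to zero by dominated convergence.

(b) By Helly's selection theorem, $L_n$ and $R_n$ converge pointwise along a subsequence. The value of each report at each signal then converges. Apply dominated convergence to $\hat E$ and Fatou's lemma to $E$. ∎

### Proof of Proposition 1

**(2) implies (1).** Rescale the state so that $\lambda=1$, and write $U(\mu,s)$ for $U(\mu,s;t)$. Call a schedule $m:(0,1)\to[0,1]$ *affordable* if
$$\int m(q)\,\phi(s'-\mu Q(q))\,dq\le U(\mu,s')\quad\text{for all }\mu\le1\text{ and all }s'.$$

*Step 1: for each $s$, an affordable interval attains $U(1,s)$.* By weak-* compactness, some $m$ in the closure of $\{t(\cdot,a)\}$ attains $U(1,s)$, and this $m$ is affordable. Put
$$d\nu=\phi(s-Q(q))\,dq,\qquad u(q)=\psi(s-Q(q)).$$
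The function $u$ is nonincreasing. It is also $\nu$-integrable. Indeed, the two ratios $\phi(x\pm1)/\phi(x)$ are convex in $\psi$ and strictly monotone in opposite directions. Hence $|\psi(x)|\phi(x)$ is at most a multiple of $\phi(x-1)+\phi(x)+\phi(x+1)$.

Slide an interval $J$ with $\nu(J)=\int m\,d\nu$ from the left end of $[0,1]$ to the right end. Then $\int_Ju\,d\nu$ moves continuously from the largest to the smallest value possible for a schedule of this mass. So some $J=[L,R]$ satisfies
$$\int(\mathbf 1_J-m)\,d\nu=\int(\mathbf 1_J-m)\,u\,d\nu=0.\tag{2}$$

I claim that $\int(\mathbf 1_J-m)\chi(u)\,d\nu\le0$ for every convex $\chi$ with $\chi(u)$ integrable. There are three cases.

- If $0<L<R<1$, let $\ell$ be the chord of $\chi$ through $u(L)$ and $u(R)$, or a supporting line if these coincide. Then $(\mathbf 1_J-m)(\chi(u)-\ell(u))\le0$ pointwise, and (2) gives the claim.
- If $J$ is null or equals $[0,1]$, then $m=\mathbf 1_J$ almost everywhere.
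- Otherwise exactly one endpoint $e$ is interior. The function $(\mathbf 1_J-m)(u-u(e))$ has constant sign and integral zero. So $m=\mathbf 1_J$ almost everywhere on $\{u\ne u(e)\}$, and the claim holds with equality.

By Lemma 1, $\phi(s'-\mu Q)/\phi(s-Q)$ is a convex function of $u$. Hence $J$ is affordable, and by (2) it attains $U(1,s)$.

*Step 2: a monotone selection.* Since $\phi>0$, either $U(1,\cdot)\equiv0$, which is trivial, or $U(1,\cdot)>0$. The affordable intervals form a compact set. Among those attaining $U(1,s)$, let $J_s$ have the largest left endpoint. No $J_s$ is strictly contained in another affordable interval.

If $s\mapsto J_s$ is not monotone, there are therefore $s<s'$ such that both endpoints of $J_s$ exceed those of $J_{s'}$. The difference $\mathbf 1_{J_s}-\mathbf 1_{J_{s'}}$ is first nonpositive and then nonnegative. Its integral against $\phi(s-Q)$ is nonnegative. The ratio $\phi(s'-Q)/\phi(s-Q)$ is positive and nondecreasing, so its integral against $\phi(s'-Q)$ is also nonnegative. Thus $J_s$ attains $U(1,s')$, contrary to the choice of $J_{s'}$.

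The transfer $t'(\cdot,a)=\mathbf 1_{J_a}$ has the required properties.

**(1) implies (2).** Fix $x_1>x_2>x_3$. Take three equally likely states $\theta_i=-x_i$, the transfer $t\equiv1/2$, and $\lambda=1$. Let $v_i$ be the average of $t'(\cdot,0)-1/2$ over the ranks of state $i$. By statement 1,
$$F(\mu,b)=\sum_iv_i\,\phi(\mu x_i+b)\le0\quad\text{for all }\mu\le1\text{ and all }b,\qquad F(1,0)=0.$$
Hence $F_b(1,0)=0$. So the vector $(v_i\phi(x_i))_i$ is orthogonal to the constants and to $(\psi(x_i))_i$.

An interval cannot cover exactly half of each of three consecutive blocks. Thus $v\neq0$, and its signs alternate. If $v_1,v_3>0$, the interval covers the middle block and $v_2>0$, which is impossible. So the signs are $(-,+,-)$.

The inequality $F(\mu,b)\le0$ now says that $\phi(\mu x+b)/\phi(x)$, as a function of $\psi(x)$, lies below its chord at $x_2$. Lemma 1 gives score convexity. ∎

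### Proof of Theorem 1

If $\lambda^*=0$, use $t\equiv1$. Otherwise, let $t_n$ induce $\lambda_n>0$ with $\lambda_n\to\lambda^*$, and let $\phi_n\to\phi$ satisfy score convexity. Apply Proposition 1 to $t_n$ under $\phi_n$ to obtain $t_n'$. By Lemma 2(a), under $\phi$ and for each $\mu<\lambda^*$,
$$\hat E(\lambda^*;t'_n)-c(\lambda_n)\ge\max\{0,\,E(\mu;t'_n)-c(\mu)\}-o(1),$$
$$\hat E(\lambda^*;t'_n)\ge E(\lambda^*;t'_n)-o(1).$$
Let $t$ be the limit from Lemma 2(b). Since $c$ is lower semicontinuous, $t$ is truthful at $\lambda^*$, and $\lambda^*$ is weakly better for the agent than rejection or any lower precision.

The agent's problem has a solution, because $E(\cdot;t)$ is continuous and $\{c\le1\}$ is compact. No solution exceeds $\lambda^*$, by the definition of $\lambda^*$. Hence $t$ induces $\lambda^*$. ∎

## B Omitted Proofs of Sections 4.2–5

Throughout the proofs of Theorems 2–4, the highest precision is normalized to $1$.

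### Proof of Theorem 2

Write $\lambda=\lambda_L$ and $\delta=1-\lambda$. In Steps 1–3, I assume that:

- $\lambda>0$;
- $V=-\log\phi$ is smooth with $V''>0$;
- the prior has a smooth positive density $f$ on a compact interval.

After translations, the mode of $\phi$ is $0$ and the interval is $[0,\bar\theta]$.

**Step 1: likelihood ratios.** For real $s$ and $k$, set $b=s-\delta k$ and
$$\Lambda(\theta)=\log\frac{\phi(b-\lambda\theta)}{\phi(s-\theta)}=V(s-\theta)-V\big(s-\theta+\delta(\theta-k)\big).$$
Since $\psi$ is strictly increasing and $\psi(0)=0$, the following hold.

(i) $\Lambda(k)=0$. Also $\Lambda_\theta\le-\delta\psi(s-\theta)$ for $\theta\le k$, and the reverse inequality holds for $\theta\ge k$. Thus $\Lambda$ strictly decreases to the left of $\min\{s,k\}$, is nonpositive between $s$ and $k$, and strictly increases to the right of $\max\{s,k\}$.

(ii) $\Lambda_s$ has the sign of $k-\theta$.

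(iii) $\Lambda_k=\delta\psi(b-\lambda\theta)$ is strictly decreasing in $\theta$.

Let $T=\{(l,k,r):0\le l\le k\le r\le\bar\theta,\ l<r\}$ and $G=\Lambda(l)-\Lambda(r)$. By (ii) and (iii), $G_s>0$ and $G_k>0$. By (i), $G<0$ at $s=l$ and $G>0$ at $s=r$. So $G=0$ has a unique root $s\in(l,r)$, which depends smoothly on $(l,k,r)$ in a neighborhood of $T$.

At this root, (i) gives $G_l<0$, $G_r<0$, and $\Lambda(l)=\Lambda(r)\ge0$. Put $\gamma=e^{-\Lambda(l)}\in(0,1]$. Then $\gamma=1$ when $k\in\{l,r\}$, and by (i)
$$\gamma e^{\Lambda}\le1\ \text{ on }[l,r],\qquad\gamma e^{\Lambda}\ge1\ \text{ elsewhere}.\tag{3}$$

**Step 2: shooting.** On $T$, consider the system
$$\dot l=f(r)\phi(s-r),\qquad\dot r=f(l)\phi(s-l),\qquad\delta\dot k=(1-\gamma)\dot s.\tag{4}$$
Differentiating $G=0$ gives
$$\dot s=\frac{-G_l\dot l-G_r\dot r}{G_s+G_k(1-\gamma)/\delta}>0,$$
so (4) defines a smooth vector field. There are constants $0<m\le M$ with $\dot l,\dot r\in[m,M]$. Moreover, $|\dot r-\dot l|\le C(r-l)$, so $r-l$ cannot vanish in finite time.

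Start at $(0,z,z)$ with $0<z<\bar\theta$. On the face $k=r$ we have $\dot k=0<\dot r$. The trajectory therefore stays in $T$ until, in finite time, $l=k$ or $r=\bar\theta$. Both exits are transversal, since $\dot k=0$ when $l=k$. Hence the set of $z$ for which a given exit occurs strictly first is open. I show that both sets are nonempty.

If $z$ is close to $\bar\theta$, then $r$ reaches $\bar\theta$ while $l\le M(\bar\theta-z)/m<z\le k$.

For the other exit, choose $\epsilon\in(0,\bar\theta)$ such that $(1-\gamma)/\delta\le m/(2M)$ whenever $r\le\epsilon$. As long as $r\le\epsilon$, the bounds $0<s<r$ give
$$\frac mM(r-z)\le l\le k\le z+\frac m{2M}\,r,$$
and hence $r\le4Mz/m$. So for $z<m\epsilon/(4M)$ the exit $l=k$ comes first.

Since $(0,\bar\theta)$ is connected, both exits occur at once for some $z$. Parametrize this trajectory by $s\in[s_0,s_1]$. It runs from $(0,z,z)$ to a point $(z',z',\bar\theta)$. Keep $l,k,r,\gamma$ constant outside $[s_0,s_1]$. Then $b(s)=s-\delta k(s)$ is an increasing $C^1$ bijection of $\mathbb R$ with $b'=\gamma$. By (ii), property (3) continues to hold on $[0,\bar\theta]$ for $s\notin[s_0,s_1]$.

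**Step 3: verification.** Put
$$d(\theta,s)=\phi(s-\theta)-b'(s)\phi(b(s)-\lambda\theta)=\phi(s-\theta)(1-\gamma e^{\Lambda}).$$
For any transfer $t$,
$$E(1;t)-E(\lambda;t)=\int\big[U(1,s;t)-b'(s)U(\lambda,b(s);t)\big]\,ds\le\iint d(\theta,s)_+\,f(\theta)\,d\theta\,ds.\tag{5}$$

Let $t^*$ pay when $\theta\in[l(a),r(a)]$. Consider an agent whose likelihood function is $g(\theta)$. By (4), the derivative of his payoff in $a\in[s_0,s_1]$ has the sign of
$$\frac{g(r(a))}{g(l(a))}-\frac{\phi(a-r(a))}{\phi(a-l(a))}.$$
For $g(\theta)=\phi(s-\theta)$, this has the sign of $s-a$, by strict log-concavity. For $g(\theta)=\phi(x-\lambda\theta)$, it has the sign of $x-b(a)$, because $G=0$.

So it is optimal to report $s$ at high precision and $b^{-1}(x)$ at low precision. By (3), $t^*$ attains the bound in (5).

**Step 4: general primitives.** Every log-concave density is an $L^1$ limit of densities of the above kind: convolve with a narrow Gaussian, multiply by a wide one, and normalize. Every prior is a weak limit of priors of the above kind, and the quantile functions then converge almost everywhere. If $\lambda=0$, also let $\lambda_n\downarrow0$.

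Let $W$ be the supremum of the incentive in the limiting model. By Lemma 2(a), the transfers $t_n$ from Step 3 satisfy $\hat E(1;t_n)-E(\lambda;t_n)\to W$. By Lemma 2(b), some interval transfer $t$ satisfies
$$\hat E(1;t)-E(\lambda;t)\ge W\ge E(1;t)-E(\lambda;t).$$
It is therefore truthful and attains $W$. It is optimal if $\bar c\le W$. If $\bar c>W$, a constant transfer is optimal. ∎

### A bound for interval transfers

Let $w_j\ge0$ sum to one, and let $b_j:\mathbb R\to\mathbb R$ be continuous, nondecreasing, and onto. Define
$$D(\theta,s)=\Phi(s-\theta)-\sum_jw_j\Phi(b_j(s)-\lambda_j\theta),\qquad D(\theta,\pm\infty)=0.$$

**Lemma 3.** *For an interval transfer, put $\alpha(q)=\inf\{a:R(a)\ge q\}$ and $\beta(q)=\sup\{a:L(a)\le q\}$. Then $\beta$ is nondecreasing, and*
$$\hat E(1;t)-\sum_jw_jE(\lambda_j;t)\le\int_{\{\alpha\le\beta\}}\big[D(Q(q),\beta(q))-D(Q(q),\alpha(q))\big]\,dq .$$

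*Proof.* The reports that win at rank $q$ are those between $\alpha(q)$ and $\beta(q)$. An agent with precision $\lambda_j$ and signal $x$ can report $\min b_j^{-1}(x)$. Up to a null set, he then wins when $x$ lies between $b_j(\alpha(q))$ and $b_j(\beta(q))$. ∎

### Proof of Theorem 3

Theorem 2 shows that (3) implies (1), and (1) clearly implies (2). Suppose $\phi$ is not log-concave. It suffices to find a prior with at most three points, a number $\lambda<1$, and a transfer with incentive at least $W>0$, such that every truthful interval transfer has incentive below $W$. The cost $\bar c=W$ then contradicts (2).

**Case 1: $\psi\to0$.** Take states $0$ and $1$ with probabilities $\pi_0$ and $\pi_1=\kappa\pi_0$, and let $\lambda=1/2$. Define
$$\Gamma(\mu,\kappa)=\int\big(\kappa\phi(x-\mu)-\phi(x)\big)_+dx,\qquad H(\kappa)=\Gamma(1,\kappa)-\Gamma(\tfrac12,\kappa).$$
Paying the agent for naming the correct state gives incentive $\pi_0H(\kappa)$.

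Let $[x_\mu-\mu,x_\mu]$ be the upper level set of $\phi$ of length $\mu$. Then $\phi(x-\mu)-\phi(x)$ has the sign of $x-x_\mu$. Therefore
$$\Gamma(\mu,1)=\Phi(x_\mu)-\Phi(x_\mu-\mu),\qquad\Gamma_\kappa(\mu,1)=1-\Phi(x_\mu-\mu).$$
Both are strictly increasing in $\mu$. So we can fix $\kappa>1$ with $H(\kappa)>H(1)>0$.

Now take a truthful interval transfer. Let $S$ be the full-measure set of signals at which the truth is an optimal report. Let $(u_s,v_s)$ be the expected payments in states $0$ and $1$ after report $s$. Reports in $S$ are undominated and the intervals move to the right. Hence $u$ is nonincreasing and $v$ is nondecreasing on $S$.

Take $s<s'<s''$ in $S$. I claim that signal $s''$ weakly prefers report $s'$ to report $s$. This is clear if it puts at least as much weight on state $1$ as $s'$ does. If it puts less, the two truth-telling constraints force $(u_{s''},v_{s''})=(u_{s'},v_{s'})$, and the claim follows again.

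As $s''\to\infty$, the posterior tends to the prior. So report $s'$ has weakly higher prior value than report $s$. Signals tending to $-\infty$ give the reverse inequality. Thus $\pi_0u_s+\pi_1v_s$ equals a constant $\bar u$ on $S$.

Using only reports in $S$, an agent with precision $\mu$ then earns
$$\bar u+\pi_0\big(\sup_Su-\inf_Su\big)\,\Gamma(\mu,1).$$
The incentive is therefore at most $\pi_0H(1)$, which is below $W=\pi_0H(\kappa)$.

**Case 2: $|\psi|\to\infty$.** After a reflection if necessary, there are $0<y<x$ with $\psi(y)>\psi(x)>0$. Put $\Delta=x-y$. I use three states $0<\epsilon<r$, with $\epsilon$ small and $r$ large, and set $\lambda=1-\Delta/r$.

*Step 1: two reversed thresholds.* Let $A=\Phi(x-r)$ and define $g$ by
$$\Phi(g(s)-\lambda r)=\Phi(s-r)+A,$$
with $g=\infty$ where the right side is at least $1$. Then $g(s)>\max\{s,x\}-\Delta$. Since $\psi\to-\infty$ in the left tail, $\Phi(u+\xi)/\Phi(u)\to\infty$ as $u\to-\infty$ for every $\xi>0$. Hence $g(s)\to\max\{s,x\}-\Delta$ locally uniformly as $r\to\infty$.

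For $\theta\in[0,\epsilon]$, let
$$F(\theta,s)=\Phi(s-\theta)-\Phi(g(s)-\lambda\theta).$$
As $\epsilon\to0$ and $r\to\infty$, this converges locally uniformly to $\Phi(s)-\Phi(\max\{s,x\}-\Delta)$. The limit has a unique maximizer $s=x$, with positive value. Also $F(\theta,s)\le\Phi(s-\theta)-\Phi(s-\Delta-\lambda\theta)$, which is uniformly small for large $|s|$.

We can therefore fix $\zeta>0$ and a small interval $N$ around $x$ with the following properties, for all small $\epsilon$ and large $r$. Every maximizer of $F(\theta,\cdot)$ is interior to $N$, and on $N$
$$\psi(s-\theta)<\lambda\psi(g(s)-\lambda\theta),\qquad\phi(s-\theta)\le(1-\zeta)\,\phi(g(s)-\lambda\theta).\tag{6}$$

The derivative $F_s$ has the sign of
$$K(\theta,s)=\log\frac{\phi(s-\theta)}{\phi(g(s)-\lambda\theta)}-\log g'(s),\qquad\text{where }g'(s)=\frac{\phi(s-r)}{\phi(g(s)-\lambda r)}.$$
By (6), $K_\theta<0$ on $N$, and $g'\le1-\zeta$ wherever $K=0$. At such a point, monotonicity of $\psi$ in the left tail gives
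$$K_s=O(1)+\psi(s-r)-g'\psi(g-\lambda r)\le O(1)+\zeta\,\psi(s-r)<0$$
for large $r$. Hence $F(\theta,\cdot)$ has a unique maximizer $\sigma_\theta$, and $\sigma_\epsilon<\sigma_0$. Write $B_\theta=F(\theta,\sigma_\theta)$ and $b_\theta=g(\sigma_\theta)$.

*Step 2: a transfer.* Choose the prior so that
$$\pi_\theta\,\phi(b_\theta-\lambda\theta)=\tfrac12\pi_r\,\phi(b_\theta-\lambda r)\qquad\text{for }\theta\in\{0,\epsilon\}.$$
Let the agent select a set $S\subseteq\{0,\epsilon\}$. He receives $\mathbf 1\{\theta\in S\}$ in the two low states and $1-|S|/2$ in state $r$.

For large $r$, the ratio $\phi(b-\lambda r)/\phi(b-\lambda\theta)$ is nondecreasing on $b\le\lambda r$. On $[\lambda\theta,\lambda r]$ this follows from single-peakedness. To the left of $\lambda\theta$ it follows because $\psi(u-Z)\le\psi(u)$ for all $u\le0$ when $Z$ is large. The ratio is below $1$ at $b_\theta$ and at least $1$ for $b\ge\lambda r$.

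So at low precision it is optimal to include $\theta$ exactly when the signal is at most $b_\theta$. At high precision the agent can use the thresholds $\sigma_\theta$. The incentive is therefore at least
$$W=\pi_0B_0+\pi_\epsilon B_\epsilon+\pi_rA.$$

*Step 3: interval transfers fall short.* Apply Lemma 3 with the single function $b(s)=\min\{g(s),\,s-(1-\lambda)\epsilon\}$. Then $-A\le D(r,\cdot)\le0$.

For $\theta\in\{0,\epsilon\}$, $D(\theta,\cdot)$ is the maximum of $F(\theta,\cdot)$ and a nonnegative function of size $O(\epsilon)$. It is thus nonnegative, and it attains its maximum $B_\theta$ only at $\sigma_\theta$.

The bound in Lemma 3 is consequently at most $W$. Equality would require $\beta=\sigma_0$ at almost all ranks of state $0$ and $\beta=\sigma_\epsilon<\sigma_0$ at almost all ranks of state $\epsilon$. This is impossible because $\beta$ is nondecreasing. ∎

### Proof of Theorem 4

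Let $\phi(x)$ be proportional to $e^{-x-7(x-2)_+}$ for $x\ge0$ and zero for $x<0$. For $x\ge z\ge0$, define
$$\ell(x,z)=\frac{\phi(x-z)}{\phi(x)}=\exp\big(z+7\min\{z,(x-2)_+\}\big).$$
This is nondecreasing in both arguments. Take a small $\epsilon>0$ and the states
$$0,\qquad\theta_0=\epsilon,\qquad\theta_1=1+\epsilon,\qquad\theta_2=1+2\epsilon,$$
with probabilities $7/10,\,1/10,\,1/10,\,1/10$. Let $\lambda_1=1/2$ and $\lambda_2=1/4$. Define weights by
$$w_1+w_2=1,\qquad w_1e^{-1/2}+w_2e^{-2}=e^{-1},$$
so that $0<w_1<1/2$. Put $\mathcal L(t)=E(1;t)-\sum_jw_jE(\lambda_j;t)$.

**Step 1: a bound for interval transfers.** I choose $b_1$ and $b_2$ so that $w_1\Phi(b_1(s))+w_2\Phi(b_2(s))=\Phi(s)$, that is, $D(0,\cdot)=0$.

- On $[0,\theta_2]$, set $b_1=s/2$ and solve for $b_2$. Then $b_2\ge s$ and $b_2(1)=2$.
- On $[\theta_2,b_2(\theta_2)]$, hold $b_2$ fixed and solve for $b_1$. Then $b_1\le s$.
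- Elsewhere, set $b_1=b_2=s$.

For $s>0$, the numbers $m_j=w_jb_j'\phi(b_j)/\phi(s)$ sum to one. On $[0,\theta_2]$ we have $m_1=\frac12w_1e^{s/2}<\frac12$. Hence $m_2>1/2$ and $b_2'>1/2$ there, and
$$2+\epsilon/2<b_2(\theta_1)<b_2(\theta_2)=2+O(\epsilon).$$

For each positive state $\theta$, $D(\theta,\cdot)$ vanishes for $s\le0$ and is nonincreasing on $[0,\theta]$. For $s>\theta$,
$$D_s(\theta,s)=\phi(s)\Big[\ell(s,\theta)-\sum_jm_j\,\ell(b_j,\lambda_j\theta)\Big].\tag{7}$$
For $s>\theta_2$, any $j$ with $m_j>0$ has $b_j\le s$, so (7) is nonnegative. For $\theta=\theta_1$ and $s\in(\theta_1,\theta_2)$, it is positive, because $\ell(b_2,\theta_1/4)=e^{\theta_1/4+O(\epsilon)}$.

For $\theta=\theta_0$, (7) is at least $\epsilon\phi(s)/2$ on $(\theta_0,1)\cup(\theta_2,\infty)$. On $[1,\theta_2]$, the function $D(\theta_0,\cdot)$ varies by only $O(\epsilon^2)$.

Since $D(\theta,\infty)=0$, it follows that $D(\theta,\theta)\le D(\theta,\cdot)\le0$ for all three positive states when $\epsilon$ is small. By Lemma 3, every interval transfer that is truthful at $1$ satisfies
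$$\mathcal L(t)\le W:=-\frac1{10}\sum_{i=0}^2D(\theta_i,\theta_i).$$

On $(\theta_1,\theta_2)$, however, the bracket in (7) at $\theta_0$ equals $e^\epsilon-m_1e^{\epsilon/2}-m_2e^{2\epsilon}$. This is negative by Jensen's inequality, as $m_1/2+2m_2>1$. Thus
$$D(\theta_0,\theta_2)<D(\theta_0,\theta_1).\tag{8}$$

**Step 2: a transfer that attains $W$.** Let $\kappa_i=\ell(b_2(\theta_i),\theta_i/4)$. For small $\epsilon$, $\kappa_i<e^{\theta_i/2}<2$. Under the transfer $t^0$, the agent selects a set $S\subseteq\{0,1,2\}$. He receives $\mathbf 1\{i\in S\}$ in state $\theta_i$ and $1-\sum_{i\in S}\kappa_i/7$ in state $0$.

With precision $\mu$ and signal $x$, including $i$ is profitable when $\phi(x-\mu\theta_i)>\kappa_i\phi(x)$. So it is optimal to include $i$ above the threshold $\theta_i$ at precision $1$, and above the threshold $b_j(\theta_i)$ at precision $\lambda_j$. Since $D(0,\cdot)=0$, this gives $\mathcal L(t^0)=W$.

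**Step 3: an improvement.** At precision $\lambda_j$, the set $S=\{0,1\}$ is uniquely optimal for signals in $(b_j(\theta_1),b_j(\theta_2))$. For $j=1$ this follows from $\kappa_i<e^{\theta_i/2}$. For $j=2$, note that at those signals $\ell(x,\theta_0/4)=e^{2\epsilon}>\kappa_0$, while $\ell(x,\theta_1/4)$ and $\ell(x,\theta_2/4)$ are strictly increasing in $x$.

Let $t^\zeta$ lower the payment for this set in state $\theta_0$ by $\zeta$. At precision $1$ the agent can keep his strategy, so he loses at most
$$\tfrac{\zeta}{10}\big[\Phi(\theta_2-\theta_0)-\Phi(\theta_1-\theta_0)\big].$$
At precision $\lambda_j$, uniqueness and Fatou's lemma show that he loses at least
$$\tfrac{\zeta}{10}\big[\Phi(b_j(\theta_2)-\lambda_j\theta_0)-\Phi(b_j(\theta_1)-\lambda_j\theta_0)\big]-o(\zeta).$$
By (8), for small $\zeta>0$,
$$\mathcal L(t^\zeta)\ge W+\tfrac{\zeta}{10}\big[D(\theta_0,\theta_1)-D(\theta_0,\theta_2)\big]-o(\zeta)>W.$$

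**Step 4: the cost.** Set $c(\mu)=E(\mu;t^\zeta)-E(1/4;t^\zeta)$ on the three precisions. This is increasing for small $\zeta$, because
$$E(\mu;t^0)=\tfrac7{10}+\tfrac1{10}\sum_i\max_u\big[1-\Phi(u-\mu\theta_i)-\kappa_i(1-\Phi(u))\big]$$
is strictly increasing across them.

The transfer $t^\zeta$ induces precision $1$. Any transfer $t$ that does so satisfies
$$\mathcal L(t)\ge c(1)-\sum_jw_jc(\lambda_j)=\mathcal L(t^\zeta)>W.$$
By Step 1, it is not a truthful interval transfer. ∎

### Proof of Proposition 2

Fix $s$. Let $\pi$ be the prior, put $d\nu=\phi(s-\lambda\theta)\,d\pi$, and choose $m$ as in Step 1 of the proof of Proposition 1. For $\mu\le\lambda$, the ratio $\phi(s'-\mu\theta)/\phi(s-\lambda\theta)$ is the exponential of a convex quadratic, and hence is convex. Let $\rho_1,\rho_2,\dots$ be these ratios along a dense sequence of pairs $(\mu,s')$.

By weak-* compactness, some $g_N$ with values in $[0,1]$ minimizes
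$$\int g|\theta|^2d\nu+N\Big(\int(g-m)\,d\nu\Big)^2+N\sum_{i\le N}\Big(\int(g-m)\rho_i\,d\nu\Big)_+^2 .$$
By the first-order condition, $g_N$ is almost everywhere the indicator of $\{|\theta|^2+c_0+\sum_ic_i\rho_i<0\}$ for some real $c_0$ and some $c_i\ge0$. This set is convex. Comparing with $g=m$ shows that each squared term is $O(1/N)$.

By Blaschke's selection theorem, applied on an increasing sequence of balls, a subsequence of $g_N$ converges almost everywhere to the indicator of a convex set $K_s$. This set attains $U(\lambda,s;t)$. It is affordable at the dense set of pairs, and by continuity at all pairs with $\mu\le\lambda$. The menu $\{K_s\}$ has the required properties. ∎
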